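\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Prime powers in sequences of bounded degree]
{Prime powers in elliptic divisibility sequences of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everest and King proved that the elliptic divisibility sequence of a
magnified point has finitely many prime power terms. We treat all magnified
points of degree at most $d$ on a given curve at once. With finitely many
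exceptions in total, every prime power term has index at most $\sqrt{2d}$,
and each sequence has at most $6d^{1/3}$ such terms. Both exponents are best
possible.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix a number field $k$ and an elliptic curve
\[
E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
with coefficients in its ring of integers $\mathcal O_k$. If $K/k$ is finite
and $x(P)\in K$, write $S_K(P)$ for the set of non-archimedean valuations $v$
of $K$ with $|x(P)|_v>1$. For a non-torsion point $Q\in E(\Q)$ we have
$x(nQ)=A_n/B_n^2$ in lowest terms, and $(B_n)$ is the \emph{elliptic
divisibility sequence} of $Q$. The size of $S_\Q(nQ)$ is the number of
distinct primes dividing $B_n$, called its \emph{length}.

The search for prime terms began with Chudnovsky and Chudnovsky
\cite{chuds}. Einsiedler, Everest and Ward \cite{eew} predicted that each
sequence has only finitely many, and Everest, Miller and Stephens \cite{ems}
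proved this for images of rational points under non-trivial rational
isogenies. Everest and King \cite{ek} allowed $Q\in E(K)$ to be the image of
a point under an isogeny, both defined over a Galois extension $L/K$ whose
degree is smaller than that of the isogeny. Their main theorem says that
$|S_K(nQ)|=1$ for only finitely many $n$.

Reynolds \cite{reynolds} removed the Galois hypothesis. For a fixed field
$K$ and a fixed isogeny, he showed that if the preimages of $P\in E(K)$ form
$r$ Galois orbits, then $|S_K(P)|\ge r$, with finitely many exceptions $P$.
Over $\Q$, Everest, Ingram, Mah\'e and Stevens \cite{eims} bounded the number
of prime power terms uniformly for images under isogenies, assuming Lang's
height conjecture. Mah\'e \cite{mahe} gave explicit bounds for the index.
These grow with the height of the point in general, and become uniform under
further hypotheses. Verzobio \cite{verzobio} bounded the index of a term
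without a primitive divisor independently of the point, again over a fixed
field.

In this paper the point, the field and the isogeny all vary, and we ask how
large the index can really be.

\begin{definition}
A \emph{pair of degree at most $d$} is a pair $(Q,K)$, where $K/k$ is finite,
$Q\in E(\bar k)$ is non-torsion, $x(Q)\in K$ and $[K(Q):k]\le d$. For
$m\ge1$ let $r_m(Q,K)$ be the number of irreducible factors of
\[
\prod_{mR=Q}\bigl(X-x(R)\bigr)\in K[X].
\]
The pair is \emph{magnified} if $r_m(Q,K)>1$ for some $m$.
\end{definition}

This includes the points of \cite{ek}. Indeed, suppose $Q=\sigma(R)$, with
$\sigma$ and $R$ defined over $L$ and $m=\deg\sigma>[L:K]$. The preimages of
$R$ under the dual isogeny, with their conjugates over $K$, account for at
most $m[L:K]<m^2$ of the points of $[m]^{-1}Q$.

Let $\Sigma$ be a finite set of rational primes, possibly empty, and let
$S_K^\Sigma(P)$ consist of the valuations in $S_K(P)$ not lying over
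$\Sigma$.

\begin{theorem}\label{finite}
Fix $E/k$, $\Sigma$ and $d\ge1$. Let $(Q,K)$ run over all magnified pairs of
degree at most $d$.
\begin{enumerate}
\item[(a)] There are only finitely many $(Q,n)$ with $n>\sqrt{2d}$ and
$|S_K^\Sigma(nQ)|\le1$.
\item[(b)] Apart from finitely many $Q$, at most $6d^{1/3}$ indices $n\ge1$
satisfy $|S_K^\Sigma(nQ)|\le1$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{ek} follows from (a) on taking $k=K$, $d=1$ and a
single point $Q$. That paper also studies algebraic points with rational
$x$-coordinate, one at a time. The case $d=2$ deals with all of them
together.

\begin{corollary}\label{cor}
Let $k=\Q$, and let $Q$ run over the non-torsion points with $x(Q)\in\Q$ for
which $(Q,\Q)$ is magnified. With finitely many exceptions $(Q,n)$, the
denominator of $x(nQ)$ has at least two distinct prime factors for every
$n\ge3$.
\end{corollary}

{\bf Example.} Every non-torsion point $Q=2R$ with $x(R)\in\Q$ is covered by
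Corollary \ref{cor}. These points lie in infinitely many quadratic fields.

\smallskip
There is a corresponding statement about length.

\begin{theorem}\label{length}
Fix $E/k$, $\Sigma$, $d$ and $m$. As $(Q,K)$ runs over the pairs of degree at
most $d$, there are only finitely many $(Q,n)$ with $n>\sqrt{2d}$ and
$|S_K^\Sigma(nQ)|<r_m(Q,K)$.
\end{theorem}

More can be said for prime indices. If $E$ has no complex multiplication, the
image of $\Gal(\bar k/k)$ in $\prod_p\GL_2(\Z_p)$ is open \cite{serre}. So
there is $n_1=n_1(E/k)\ge2$ such that it contains the factor $\GL_2(\Z_p)$
for every prime $p>n_1$.

\begin{theorem}\label{prime}
Suppose $E$ has no complex multiplication. For prime indices $n>n_1$, the
condition $n>\sqrt{2d}$ in Theorem \ref{finite}(a) can be relaxed to
$n^2>d+1$.
\end{theorem}

The last theorem shows how little room is left.

\begin{theorem}\label{sharp}
\leavevmode
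\begin{enumerate}
\item[(a)] Let $E/k$ be arbitrary. Let $I$ be a finite non-empty set of
positive integers prime to $15$, none dividing another. Infinitely many $Q$
belong to a magnified pair $(Q,K)$ of degree at most
$192+4\sum_{n\in I}n^2$ with $|S_K(nQ)|=1$ for all $n\in I$.
\item[(b)] Suppose $E$ has a $k$-rational point of order $2$ and no complex
multiplication, and let $n>n_1$ be prime. For a suitable $\Sigma$, infinitely
many $Q$ belong to a magnified pair $(Q,K)$ of degree at most $n^2+1$ with
$|S_K^\Sigma(nQ)|=1$.
\end{enumerate}
\end{theorem}

Taking $I=\{n\}$ gives infinitely many prime power terms of index
$\frac12\sqrt d-O(1)$. Taking the integers prime to $15$ in $(N/2,N]$ gives
infinitely many sequences with $\gg d^{1/3}$ prime power terms when $d$ is
large. Thus both parts of Theorem \ref{finite} are optimal up to an absolute
factor, on every curve. By (b), Theorem \ref{prime} fails if $n^2>d+1$ is
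replaced by $n^2\ge d-1$.

For a single $n$, finiteness rests on Levin's work on integral points of
bounded degree \cite{levin}. To handle all $n$ together we need a lower bound
for a linear form in elliptic logarithms which is \emph{linear} in the height
of the point. David's theorem \cite{david}, used in \cite{ek}, does not
supply this, and we prove what is needed in Section \ref{hival}. The model
for such uniformity is Schinzel's theorem on the multiplicative group
\cite{schinzel}; see also Yap \cite{yap} on integral torsion points. Gaudron
\cite{gaudron} obtained linear dependence on the height for rational linear
forms, under a non-torsion hypothesis which fails when one of the logarithms
is a period.

{\bf What remains open.} Nothing here bounds the prime terms of a sequence
that is not magnified, so the general conjecture of \cite{eew} and \cite{ek}
is not settled. The finite exceptional sets above depend on $E/k$, $d$ and
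$\Sigma$, and we cannot compute them.

\section{Valuations and Heights}\label{hival}

Valuations are normalised as in \cite{ek}, so that
\[
h(P)=\sum_vh_v(P),\qquad h_v(P)=\log\max\{1,|x(P)|_v\},
\]
does not depend on the field used. The canonical height satisfies
$\hh=h+O(1)$ and $\hh(\sigma P)=\deg(\sigma)\hh(P)$. By Northcott's theorem,
$\hh(R)\gg1$ for non-torsion points $R$ of bounded degree. Write
$h=h_\Sigma+h^\Sigma$, where $h_\Sigma$ is the contribution of the
archimedean valuations and those over $\Sigma$. Call $P$
\emph{$\Sigma$-integral} if $h^\Sigma(P)=0$.

Let $\tau=-x/y$ be the parameter of the formal group \cite[Ch.~IV]{aec}. If
$v\mid p$ and $h_v(P)>0$, then $h_v(nP)\ge h_v(P)$. If in addition
$|\tau(P)|_v<|p|_v^{1/(p-1)}$, then
\begin{equation}\label{formal}
h_v(nP)=h_v(P)-2\log|n|_v .
\end{equation}
The extra condition is automatic when $p-1$ exceeds the degree over $\Q$ of a
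field of definition of $E$ and $P$. A torsion point with $h_v(P)>0$ has
$p$-power order.

In a complex embedding, let $\dist$ be the distance on $E(\C)=\C/\Lambda$.
Then
\begin{equation}\label{arch}
\log\max\{1,|x(P)|\}=-2\log\dist(P,O)+O(1).
\end{equation}
If $\rho$ runs over the isogenies between two fixed curves and $P$ is
non-torsion, then
\begin{equation}\label{isog}
h_\Sigma(P)\le h_\Sigma(\rho P)+O(1+\log\deg\rho).
\end{equation}
At archimedean valuations this follows from \eqref{arch}, as $\rho$ stretches
distances by $O(\sqrt{\deg\rho})$. At the others, pass to minimal equations
over a field of semistable reduction. This changes local heights by $O(1)$,
and by the N\'eron mapping property $\rho$ then acts on the formal groups by
an integral power series.

For the next lemma, enlarge $k$ so that all endomorphisms are defined over
it, embed it in $\C$, and use an integral equation $y^2=x^3+a_4x+a_6$. We may
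assume that every $a\in\End(E)\subset\C$ acts on the formal group by a series
$[a]\tau\in\mathcal O_k[[\tau]]$. This is automatic for $a\in\Z$. For a ring
generator of $\End(E)$ the series is algebraic, so by Eisenstein's theorem it
becomes integral after rescaling the equation. These changes alter heights by
$O(1)$.

The proof uses Laurent's interpolation determinants \cite{laurent}. Expanding
in $\tau$ instead of the elliptic logarithm is an idea of Chudnovsky; see
\cite{dh} and \cite{gaudron}. The zero estimate is a count of tangencies, in
the spirit of Viola's proof of Dyson's lemma \cite{viola}.

\begin{lemma}\label{linear}
For each $D$ there is $C=C(E,k,D)$ with the following property. Let $R$ be
non-torsion, of degree at most $D$ over $k$, with elliptic logarithm $z$. Let
$0\ne\omega\in\Lambda$, let $n\ge3$, and let $a\in\End(E)$ with $|a|\le n$.
Put
\[
U=1+|\omega|^2,\qquad V=1+|z|^2+\hh(R).
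\]
Let $\delta$ be the number of points in which
$\Gamma=\{(nP,aP):P\in E\}$ meets $E_0=\{O\}\times E$. If
$\delta\ge CU\log n$, then
\[
\log|z-a\omega/n|\ge-CUV(\log n)^4 .
\]
\end{lemma}

\begin{proof}
Let $c$ be a large constant. Implied constants do not depend on $c$. Put
\[
J=\lceil c\log n\rceil,\qquad L=\lceil cJ^2V\rceil,\qquad
M=\lceil cJ^2U\rceil,
\]
and $N=(L+1)(M+1)$, $s=\lceil20LM/J\rceil+4L$. Then
\begin{equation}\label{theta}
\Theta:=\log N+s\log n+LJ^2U+MJ^2V\ll N/c .
\end{equation}
For $C$ large in terms of $c$ we have $\delta\ge4M/J$. Write
$\eta=z-a\omega/n$. It is enough to derive a contradiction from
$J|\eta|\le e^{-N}$.

\emph{The matrix.} For $1\le j\le J$ write $jR=(x_j,y_j)$. By the addition
law, the sum of $jR$ and the point with parameter $\tau$ has $x$-coordinate
$p_j(\tau)/q_j(\tau)$, where
\begin{align*}
p_j&=\tau^4\bigl((x(\tau)+x_j)(x(\tau)x_j+a_4)+2a_6-2y(\tau)y_j\bigr),\\
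q_j&=\tau^4\bigl(x(\tau)-x_j\bigr)^2 .
\end{align*}
These are polynomials of degree at most $2$ in $x_j,y_j$ over
$\mathcal O_k[[\tau]]$, and $q_j(0)=1$. For $0\le\lambda\le L$ and
$0\le\mu\le M$ put
\[
f_{j\lambda\mu}(\tau)=x([n]\tau)^{-\lambda}\,p_j([a]\tau)^\mu\,
q_j([a]\tau)^{M-\mu}.
\]
Form the matrix with columns $(\lambda,\mu)$ and rows $(j,i)$, $0\le i\le s$,
whose entries are the coefficients of $\tau^i$ in $f_{j\lambda\mu}$.

\emph{The matrix has rank $N$.} Let $P_j=(O,jR)$ and $\Gamma_j=P_j+\Gamma$.
These curves are disjoint because $R$ is non-torsion. A relation between the
columns gives a non-zero polynomial, of degree at most $L$ in $1/x$ on the
first factor of $E\times E$ and at most $M$ in $x$ on the second. It defines
an effective divisor $Y$ with $Y^2=8LM$ and $Y\cdot E_0=2M$, containing $E_0$
with multiplicity at most $2L$. For each $j$, either $Y$ contains $\Gamma_j$,
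or it meets $\Gamma_j$ at $P_j$ with multiplicity greater than $s$.

Curves on $E\times E$ have non-negative intersection numbers, and
$\Gamma_j\cdot E_0=\delta$. So the first alternative occurs at most
$2M/\delta\le J/2$ times. We add up the intersection multiplicities at the
remaining $P_j$. Components of $Y$ which are translates of $\Gamma$
contribute nothing, and $E_0$ contributes at most $2LJ$.

Let $Y'$ be any other component, with local equation $f$, and let $\partial$
be a non-zero invariant vector field tangent to $\Gamma$. The functions
$\partial f$ define a non-zero section of $\mathcal O(Y')|_{Y'}$, which has
$Y'^2$ zeros. If $Y'$ meets $\Gamma_j$ at $P_j$ with multiplicity $i_j\ge1$,
then the ideal $(f,\partial f)$ has colength at least $i_j-1$ there, as one
sees by restricting to $\Gamma_j$. Also $Y'$ contains at most $Y'\cdot E_0$
of the $P_j$. Hence $\sum i_j\le Y'^2+Y'\cdot E_0$. Summing over the
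components with their multiplicities gives
\[
J(s+1)/2\le8LM+2M+2LJ,
\]
contrary to the choice of $s$. So there is a non-zero $N\times N$ minor
$\Delta$.

\emph{Lower bound.} Fix a small $c_1>0$. In every complex embedding,
$[n]\tau$ and $[a]\tau$ are holomorphic for $|\tau|\le c_1/n$ and take values
in a fixed small disc. By Cauchy's inequality, the entries in row $(j,i)$ are
at most
\[
(n/c_1)^s\,e^{O(M)}\max\{1,|x_j|,|y_j|\}^{2M}.
\]
At non-archimedean valuations the last factor alone is a bound. The point
$(1:x_j:y_j)$ has height $O(J^2V)$, so $\Delta$ has height $O(N\Theta)$. Its
degree is bounded, and Liouville's inequality gives
\begin{equation}\label{lower}
\log|\Delta|\ge-O(N\Theta).
\end{equation}

\emph{Upper bound.} Let $\sigma_\Lambda$ be the Weierstrass sigma function.
The entire functions $\xi_0=\sigma_\Lambda^2$ and
$\xi_1=\sigma_\Lambda^2\wp$ satisfy
\begin{equation}\label{growth}
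\bigl|\log\max\{|\xi_0(u)|,|\xi_1(u)|\}\bigr|\ll1+|u|^2 .
\end{equation}
Put
\[
\Phi_{\lambda\mu}(t,w)=(\xi_0^\lambda\xi_1^{L-\lambda})(t\omega)\cdot
(\xi_1^\mu\xi_0^{M-\mu})(ta\omega/n+w).
\]
Since $|a\omega/n|\le|z|+1$, these functions are at most $e^{O(\Theta)}$ for
$|t|\le e(J+1)$, $|w|\le1$. If $u$ is the small elliptic logarithm of the
point with parameter $\tau$, then
\[
f_{j\lambda\mu}(\tau)=g_j(\tau)\,\Phi_{\lambda\mu}(j+nu/\omega,\,j\eta),
\quad
g_j=\xi_1(j\omega+nu)^{-L}\Bigl(\frac{q_j([a]\tau)}{\xi_0(jz+au)}\Bigr)^{M}.
\]
The formula expressing a difference of values of $\wp$ through
$\sigma_\Lambda$ gives
\[
\frac{q_j([a]\tau)}{\xi_0(jz+au)}
=\Bigl(\frac{[a]\tau}{\sigma_\Lambda(au)}\Bigr)^4
\frac{\xi_0(jz-au)}{\xi_0(jz)^2}.
\]
Now $|\xi_1|\ge|\xi_0|$ near lattice points, and
$|\xi_1(jz)/\xi_0(jz)|=|x_j|\le e^{O(J^2V)}$. So by \eqref{growth}, $g_j$ is
holomorphic and at most $e^{O(\Theta)}$ for $|\tau|\le c_1/n$. Each row of
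$\Delta$ is therefore obtained by applying to the $\Phi_{\lambda\mu}$ a
linear functional of norm at most $e^{O(\Theta)}$, for the supremum norm on
\[
|t|\le J+1,\qquad|w|\le e^{-N}.
\]

On this polydisc the term in $t^\alpha w^\beta$ of the Taylor series of
$\Phi_{\lambda\mu}$ is at most $e^{O(\Theta)-\alpha-N\beta}$. Expand $\Delta$
multilinearly in its columns. Terms in which two columns use the same
$(\alpha,\beta)$ vanish, and $N$ distinct pairs satisfy
$\sum(\alpha+N\beta)\ge N(N-1)/2$. Hence
\[
|\Delta|\le N!\,e^{O(N\Theta)}e^{-N(N-1)/4}
\Bigl(\sum_{\alpha,\beta\ge0}e^{-(\alpha+N\beta)/2}\Bigr)^N .
\]
With \eqref{lower} this gives $N\ll\Theta$, which contradicts \eqref{theta}
when $c$ is large.
\end{proof}

\begin{proposition}\label{local}
Fix $E$, $\Sigma$ and $D$. Put $\kappa=1/2$ if $E$ has complex multiplication
and $\kappa=7/4$ otherwise. For all $n\ge1$ and all non-torsion $R$ of degree
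at most $D$,
\[
h_\Sigma(nR)\ll n^\kappa\,\hh(R).
\]
\end{proposition}

\begin{proof}
A $p$-adic field has finitely many extensions of bounded degree. Over each of
them, the points to which \eqref{formal} applies form a subgroup of finite
index. So there is an integer $n_0$, independent of $R$, such that
\eqref{formal} applies to $n_0R$ at every $v$ over $\Sigma$. As
$h_v(nR)\le h_v(nn_0R)$, these valuations contribute at most
$h(n_0R)+2\log n$.

In a complex embedding, $\dist(nR,O)=n\dist(R,E[n])$. By \eqref{arch} it
remains to show that
\[
-\log\dist(R,T)\le O\bigl(q^\kappa\hh(R)\bigr)
\]
for every point $T$ of finite order $q$. For bounded $q$ this follows from
\eqref{arch} applied to $qR$. So assume that $q$ is large and that
$\dist(R,T)\le q^{-2}$.

Suppose $E$ has complex multiplication. Fix a period $\omega$ longer than the
diameter of $\C/\Lambda$, and an integer $b\ge1$ with
$b\Lambda\subset\End(E)\omega$. Then $T$ has a logarithm $a\omega/(bq)$ with
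$a\in\End(E)$ and $|a|\le bq$. Apply Lemma \ref{linear} with $n=bq$. The
group $\Gamma$ contains $(O,T)$, so $\delta\ge q$, while $U\ll1$ and
$V\ll\hh(R)$. The resulting bound is $O((\log q)^4\hh(R))$.

In general, the logarithms of the multiples of $T$ form a lattice containing
$\Lambda$ with index $q$. It has a non-zero vector of length $O(q^{-1/2})$.
Write this vector as $\omega/q'$, where $\omega\in\Lambda$ and $q'=q/g$ is
its order modulo $\Lambda$. Then $1\ll|\omega|\ll q^{1/2}/g$, and $gT$ has a
logarithm $a_0\omega/q'$ with $a_0\in\Z$ prime to $q'$. By Dirichlet's
theorem there are integers $1\le b\le q^{1/4}$ and $a\equiv a_0b\pmod{q'}$
with $|a|\le q'q^{-1/4}$. The point $bgR$ has a logarithm $z$ with
$|z-a\omega/q'|=bg\dist(R,T)$. Apply Lemma \ref{linear} to it, with $n=q'$.
Here
\[
U\ll q/g^2,\qquad V\ll g^2q^{1/2}\hh(R),\qquad
\delta\ge(q'/b)^2\ge q^{3/2}/g^2 .
\]
The hypothesis on $\delta$ holds for large $q$, and the resulting bound is
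$O(q^{3/2}(\log q)^4\hh(R))$.
\end{proof}

\begin{corollary}\label{bounded}
Fix $E$, $\Sigma$, $D$ and a torsion point $T$. If $R$ is non-torsion of
degree at most $D$ and $nR+T$ is $\Sigma$-integral, then $n$ is bounded
independently of $R$.
\end{corollary}

\begin{proof}
Let $m$ be the order of $T$. By \eqref{isog} and Proposition \ref{local},
\[
n^2\hh(R)=h_\Sigma(nR+T)+O(1)\le h_\Sigma(mnR)+O(1)\ll n^{7/4}\hh(R).
\qedhere
\]
\end{proof}

\section{Integral points and Galois orbits}\label{orbits}

Let $F$ be an elliptic curve over a number field $k'$, with good reduction
outside $\Sigma$. Say that $R$ \emph{avoids} a set $Z\subset F(\bar k)$ if,
at each non-archimedean valuation of $\bar k$ not over $\Sigma$, it is
congruent to no point of $Z$. If $nR+T$ is $\Sigma$-integral, then $R$ avoids
the $n^2$ points of $[n]^{-1}(-T)$. The next lemma follows Levin's argument
\cite{levin}, keeping track of the field of definition.

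\begin{lemma}\label{levin}
Let $Z$ be finite and stable under $\Gal(\bar k/k')$, with $|Z|>d$. Suppose
infinitely many points of degree at most $d$ over $k'$ avoid $Z$. Then $Z$
has a partition into two or more parts, permuted by $\Gal(\bar k/k')$, each
with at least $|Z|-d$ elements. In particular:
\begin{enumerate}
\item[(i)] $|Z|\le2d$;
\item[(ii)] if $Z$ consists of a $k'$-rational point and one other Galois
orbit, then $|Z|\le d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the points all have the same degree $e\le d$. Let
$\mathcal J^e$ classify line bundles $\mathcal L$ of degree $e$ on $F$ with a
trivialisation $s$ along $Z$, taken up to a common scalar. It is a torsor
under the generalised Jacobian $\mathcal J^0$, an extension of $F$ by the
torus $\mathbb G_m^Z/\mathbb G_m$. The space $H^0(\mathcal L)$ has dimension
$e$, and it injects into $\mathcal L|_Z$ because $e<|Z|$. So the affine
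variety $X=\operatorname{Sym}^e(F\setminus Z)$ is identified with the closed
subvariety of $\mathcal J^e$ on which $s\in H^0(\mathcal L)$.

The Galois orbits of our points give infinitely many points of $X(k')$. Their
differences generate a finitely generated subgroup of $\mathcal J^0(k')$.
Indeed $F(k')$ is finitely generated, and if the divisor of a function $f$
avoids $Z$, then the ratios of the values of $f$ on $Z$ are $\Sigma$-units of
$k'(Z)$.

By Vojta's theorem \cite{vojta}, the Zariski closure of a subset of a
finitely generated subgroup of a semiabelian variety is a finite union of
cosets of semiabelian subvarieties. So $X$ contains such a coset of positive
dimension in which the $k'$-points are dense. The corresponding subgroup is
defined over $k'$. Since $X$ is affine, its toric part $\mathcal T$ is
non-trivial.

Put two points of $Z$ in the same part when the corresponding coordinates
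agree on $\mathcal T$. This is a Galois-stable partition with at least two
parts. Take $(\mathcal L,s)$ in the coset. Then $H^0(\mathcal L)$ contains
the span of $\mathcal Ts$. By independence of characters, this span contains,
for each part, a non-zero vector supported on that part. A non-zero section
of $\mathcal L$ has at most $e$ zeros, so each part has at least $|Z|-e$
elements. Statement (i) follows. In (ii), the part containing the rational
point is Galois-stable, so it is a singleton.
\end{proof}

Now let $(Q,K)$ be a pair of degree at most $d$, and put $G=\Gal(\bar k/K)$.
Write $gQ=\chi(g)Q$ with $\chi(g)=\pm1$. Then $g*P=\chi(g)\,gP$ is an action
of $G$ on $E(\bar k)$ which fixes $Q$, and $r_m(Q,K)$ is its number of orbits
on $[m]^{-1}Q$. For any $R_0\in[m]^{-1}Q$ define
\[
W_m=\{gR_0-R_0:\ g\in\Gal(\bar k/K(Q,E[m]))\}.
\]
This is a $G$-stable subgroup of $E[m]$, independent of $R_0$.

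Put $k_m=k(E[m])$. For each of the finitely many subgroups $W\subset E[m]$,
fix an integral equation for $E/W$ over $k_m$. Let $\Sigma_m$ consist of
$\Sigma$, the primes dividing $m$, and the primes lying under the
discriminants of these equations and of $E$.

\begin{lemma}\label{descent}
The image $R$ of $R_0$ on $F=E/W_m$ is defined over $K(Q)k_m$, so it has
degree at most $d$ over $k_m$. If $|S_K^\Sigma(nQ)|<r_m(Q,K)$, then $nR+T_n$
is $\Sigma_m$-integral for some $T_n\in E[m]/W_m$.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition of $W_m$. Put
$X_n=([m]^{-1}(nQ))/W_m$. Its elements are the points $nR+T$ with
$T\in E[m]/W_m$. The group $G$ has $r_m(Q,K)$ orbits on $X_1$. The fixed set
of $g\in G$ on $X_n$ is either empty or a coset of its fixed group on
$E[m]/W_m$. Multiplication by $n$ is an equivariant map $X_1\to X_n$, so $g$
has at least as many fixed points on $X_n$ as on $X_1$. By Burnside's lemma,
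$G$ has at least $r_m(Q,K)$ orbits on $X_n$.

Suppose no point of $X_n$ is $\Sigma_m$-integral. Then each orbit contains
the class of a point $P\in[m]^{-1}(nQ)$ which reduces to $O$ at some
valuation $w$ of $\bar k$ not over $\Sigma_m$. The restriction of $w$ to $K$
lies in $S_K^\Sigma(nQ)$. If $(P,w)$ and $(P',w')$ give the same valuation of
$K$, then $w'=gw$ for some $g\in G$. The $m$-torsion point $g*P-P'$ reduces
to $O$ at $w'$, so $P'=g*P$. Distinct orbits therefore give distinct
valuations, and $|S_K^\Sigma(nQ)|\ge r_m(Q,K)$.
\end{proof}

The next two lemmas remove the dependence on $m$.

\begin{lemma}\label{level}
If $(Q,K)$ is magnified, there is a prime $\ell$ such that
$r_{\ell^{10}}(Q,K)\ge2$ and, if $\ell$ is odd, $W_\ell\ne E[\ell]$.
\end{lemma}

\begin{proof}
If $\ell^a\mid m$ and $G$ is transitive on $[\ell^a]^{-1}Q$, then every orbit
on $[m]^{-1}Q$ has size divisible by $\ell^{2a}$. So $G$ is intransitive at
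some prime power level $\ell^a$. Put $\ell'=\ell$ for odd $\ell$ and
$\ell'=4$ for $\ell=2$. The group $G_1=\Gal(\bar k/K(Q,E[\ell']))$ has index
at most $2\ell'^4$ in $G$. Choose points $Q_i$ with $Q_0=Q$ and
$\ell Q_{i+1}=Q_i$, and consider the subgroups
\[
V_i=\{gQ_{i+1}-Q_{i+1}:\ g\in G_1,\ gQ_i=Q_i\}\subset E[\ell].
\]
The $G_1$-orbit of $Q_b$ has $\prod_{i<b}|V_i|$ elements.

The cocycle $c(g)=(gQ_i-Q_i)_i$, with values in the Tate module, satisfies
$c(g^\ell)=(1+g+\dots+g^{\ell-1})c(g)$. For $g\in G_1$ the operator in
brackets is congruent to $\ell$ modulo $\ell^2$. Hence $V_i\subset V_{i+1}$.
It follows that if $V_b=E[\ell]$ and $G$ is transitive at level $\ell^b$,
then $G$ is transitive at all higher levels.

Taking $b=0$ shows that $V_0\ne E[\ell]$, and $V_0=W_\ell$ for odd $\ell$. If
$V_9=E[\ell]$, then $G$ must be intransitive at level $\ell^9$, hence at
level $\ell^{10}$. Otherwise the $G$-orbit of $Q_{10}$ has at most
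$2\ell'^4\ell^{10}<\ell^{20}$ elements.
\end{proof}

\begin{lemma}\label{large}
There is $\ell_0=\ell_0(E/k,\Sigma,d)\ge2$ such that, if $W_\ell\ne E[\ell]$
for a prime $\ell>\ell_0$, then $|S_K^\Sigma(nQ)|\ge2$ for all $n\ge2$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ contains all primes up to $d[k:\Q]+1$. For large
$\ell$, the image of $\Gal(\bar k/k)$ in $\GL(E[\ell])$ contains all scalars,
and it is the whole group if $E$ has no complex multiplication \cite{serre}.
The image $H$ of $\Gal(\bar k/K(Q))$ has index at most $d$ in it, so $H$
contains a scalar other than $1$. The Galois action on
$([\ell]^{-1}Q)/W_\ell$ factors through $H$. The scalar has a unique fixed
point there and is central, so this point is fixed by $H$. Thus
\begin{equation}\label{image}
Q=\sigma(R),\qquad R\in F(K(Q)),\qquad F=E/W_\ell,
\end{equation}
where $\sigma$ is induced by $[\ell]$ and has degree $\ell$ or $\ell^2$.

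Suppose $E$ has no complex multiplication. The stabiliser of a line has index
$\ell+1>d$, so $W_\ell=0$ and $Q=\ell R$. Proposition \ref{local} gives
\[
h_\Sigma(nQ)\ll(\ell n)^{7/4}\hh(R)\le\ell^{-1/4}n^2\hh(Q).
\]
Suppose $E$ has complex multiplication. There are finitely many singular
moduli of bounded degree, so we may take $F$ from a finite list, with $R$
still of bounded degree. The quotient map $E\to F$ sends $Q$ to $\ell R$. By
\eqref{isog} and Proposition \ref{local},
\[
h_\Sigma(nQ)\ll(\ell n)^{1/2}\hh(R)\le\ell^{-1/2}n^2\hh(Q).
\]

In both cases $\hh(Q)\gg\ell$, and for large $\ell$ we get
$h^\Sigma(nQ)\ge\frac12n^2\hh(Q)$ for all $n\ge1$. In particular
$S_K^\Sigma(Q)$ is non-empty. It is contained in $S_K^\Sigma(nQ)$. If the two
sets were equal, \eqref{formal} would give
$h^\Sigma(nQ)\le\hh(Q)+2\log n+O(1)$. This is impossible for $n\ge2$ and
large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
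Apply Lemma \ref{descent}. There are finitely many possibilities for $F$ and
$T_n$, so Corollary \ref{bounded} bounds $n$. For each $n>\sqrt{2d}$ the
point $R$ avoids $[n]^{-1}(-T_n)$, which has more than $2d$ elements. Lemma
\ref{levin}(i) leaves finitely many $R$, and $R$ determines $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\ell$ be given by Lemma \ref{level}. If $\ell>\ell_0$, then Lemma
\ref{large} excludes every $n\ge2$. So we may fix $\ell\le\ell_0$ and
$m=\ell^{10}$. Part (a) now follows from Theorem \ref{length}.

For (b), let $I$ be the set of $n$ with $|S_K^\Sigma(nQ)|\le1$. After
discarding finitely many $Q$ we have $I\subset[1,\sqrt{2d}]$. The point $R$
of Lemma \ref{descent} avoids
\[
Z=\bigcup_{n\in I}[n]^{-1}(-T_n),
\]
and there are finitely many possibilities for $F$ and $Z$. By Lemma
\ref{levin}(i) we may assume $|Z|\le2d$.

Let $t_n$ be the order of $T_n$. Looking at each primary component shows that
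$[n]^{-1}(-T_n)$ contains at least $n^2\prod_{p\mid n}(1-p^{-2})>n^2/2$
points of order exactly $nt_n$. Since $t_n\mid\ell^{10}$, an integer equals
$nt_n$ for at most $11$ values of $n$. Therefore
\[
2d\ge\frac1{22}\sum_{n\in I}n^2\ge\frac{|I|^3}{66},
\]
and $|I|\le(132d)^{1/3}<6d^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
By Theorem \ref{finite} we may fix the prime $n>n_1$, with $n^2>d+1$. As
before, fix $\ell\le\ell_0$ and $m=\ell^{10}$, and take $F$, $R$ and $T_n$
from Lemma \ref{descent}. Then $R$ avoids $Z=[n]^{-1}(-T_n)$.

If $\ell\ne n$, then $Z=T'+F[n]$, where $T'\in F(k_m)$ is a multiple of
$T_n$. By the choice of $n_1$, the group $\Gal(\bar k/k_m)$ is transitive on
$F[n]\setminus\{O\}$. Lemma \ref{levin}(ii) leaves finitely many $R$.

If $\ell=n$, let $H$ be the image of $\Gal(\bar k/K(Q))$ in $\GL(E[n])$. When
$H$ is a proper subgroup, $K(Q)\cap k_m\ne k$. Then $R$ has degree at most
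$d/2$ over $k_m$, and Lemma \ref{levin}(i) leaves finitely many $R$.

When $H=\GL(E[n])$, the proper stable subgroup $W_n$ is zero. The argument
for \eqref{image} gives $Q=nR'$ with $R'\in E(K(Q))$. If $Q$ is
$\Sigma_m$-integral, then $R'$ avoids $E[n]$, and Lemma \ref{levin}(ii) over
$k$ leaves finitely many $R'$. Otherwise $Q$ and $nQ$ reduce to $O$ at
exactly the same valuations outside $\Sigma_m$, since
$|S_K^\Sigma(nQ)|\le1$. So $R'$ avoids $E[n^2]\setminus E[n]$, which has more
than $2d$ points, and Lemma \ref{levin}(i) applies.
\end{proof}

\section{Examples of prime power terms}\label{examples}

Both constructions below give infinitely many points of bounded degree. By
Northcott's theorem, all but finitely many of them are non-torsion.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We construct $R$ as a zero of a suitable function, and take $K=k(R)$ and
$Q=2R$. Such a pair is magnified. Put
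\[
Z=\bigcup_{n\in I}E[2n]\setminus\{O\}.
\]
The points of $Z$ sum to $O$, so some $\psi\in k[x,y]$ has divisor
$Z-|Z|(O)$. Let $g(x)$ be the monic polynomial of degree $96$ which vanishes
at the $192$ points of order $15$. Since $15$ is not a prime power,
$g\in\mathcal O_k[x]$. Let $M=192e$ be the least multiple of $192$ with
$M\ge|Z|+2$. Then $M\le192+4\sum n^2$. Let $\Sigma_0$ be the set of primes
which divide $30\prod n$ or lie under the discriminant of $E$.

For $n\in I$ fix a point $P_n$ of order $2n$, and let $\pi_n$ be an integer
of $k(P_n)$, to be chosen. By Riemann--Roch, the functions in $k[x,y]$ with a
pole of order less than $M$ at $O$ take arbitrary Galois-equivariant values
on $Z$. So there is such a function $f_1$, depending linearly on the numbers
$\pi_n-1$, with
\[
f_1(P_n)=g(P_n)^e(\pi_n-1)\qquad(n\in I),
\]
and vanishing at the points of $Z$ not conjugate to any $P_n$. Put
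\[
f=g^e+f_1+\lambda\psi .
\]
Assume $\pi_n\equiv1$ and $\lambda\equiv0$ modulo a sufficiently divisible
integer $N$. Then the coefficients of $f-g^e$ on the monomials $x^iy^j$
($j\le1$, $2i+3j<M$) are integers, divisible by as high a power of each prime
of $\Sigma_0$ as we please.

There are infinitely many primes of degree one in a ray class. So we can take
each $\pi_n$ to generate an unramified prime of degree one over $\Q$, not
lying over $\Sigma_0$. The function $(g^e+f_1)/\psi$ has degree $M$. By
Hilbert's irreducibility theorem, for infinitely many $\lambda\in N\Z$ the
zeros of $f$ form a single Galois orbit of $M$ points. Let $R$ be one of
them. Different $\lambda$ give different $R$. It remains to show that
$|S_K(2nR)|=1$ for $n\in I$.

The zeros of $f$ are integral at every non-archimedean valuation, because
$g^e$ is the dominant term where $|x|_v>1$. At a valuation over $\Sigma_0$,
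the value $g(R)$ is therefore as small as we please, so $R$ is close to a
point $C$ of order $15$. The point $2nC$ has order $15$ and is integral. For
suitable $N$, the point $2nR$ is integral there too.

Now let $v$ be a non-archimedean valuation of $k$ not over $\Sigma_0$. The
valuations of $K$ above $v$ correspond to the Galois orbits of zeros of $f$
in $E(\bar k_v)$. Such a valuation lies in $S_K(2nR)$ exactly when the zero
is congruent to a point $P\in E[2n]\setminus\{O\}$. In that case $f(P)$ is
not a unit, whereas $g(P)$ is. Hence $P$ is the image of some $P_{n'}$ under
a $k$-embedding $k(P_{n'})\to\bar k_v$ inducing the prime $(\pi_{n'})$. Then
$n'\mid n$, so $n'=n$.

Since $(\pi_n)$ is unramified of degree one, there is exactly one such $v$
and one such embedding. For these, $P\in E(k_v)$ and $f(P)$ is a uniformiser
of $k_v$. On the residue disc of $P$, the function $f$ is an integral power
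series with non-zero reduction and constant term $f(P)$. By Weierstrass
preparation, its zeros in the disc are the roots of an Eisenstein polynomial.
They form exactly one Galois orbit, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
There is a $2$-isogeny $\sigma:F\to E$ over $k$, with kernel $\{O,T\}$ say.
The disjoint sets
\[
Z_0=\bigl(F[n]\cup F[2]\bigr)\setminus\{O,T\},\qquad
Z_\infty=(T+F[n])\cup\{O\}
\]
each have $n^2+1$ points, with sum $T$. So some $f\in k(F)$ has divisor
$Z_0-Z_\infty$. Choose $\Sigma$ to contain $2$ and $n$, and so large that the
$\Sigma$-integers of $k$ form a principal ideal domain, the equations of $E$
and $F$ have good reduction outside $\Sigma$, and $f$ reduces there to a
function of the same degree.

The group $\GL(F[n])$ has an element of order $n^2-1$ which is transitive on
$F[n]\setminus\{O\}$. By Chebotarev's theorem, infinitely many primes $(\pi)$
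of the ring of $\Sigma$-integers have such a Frobenius. Consider the fibre
$f=\pi$.

At valuations lying over neither $\Sigma$ nor $\pi$, no point of the fibre is
congruent to a point of $Z_0\cup Z_\infty$, and this set contains the kernel
$F[n]\cup(T+F[n])$ of $n\sigma$. At $\pi$ the fibre is \'etale and reduces
bijectively onto $Z_0$. Its points reducing into the kernel of $n\sigma$
correspond to $F[n]\setminus\{O\}$, so they form one Frobenius orbit. Let $R$
be one of them, and put $K=k(R)$ and $Q=\sigma(R)$. Then $(Q,K)$ is magnified
of degree at most $n^2+1$, and $|S_K^\Sigma(nQ)|=1$. Different $\pi$ give
different $R$.
\end{proof}

\end{document}
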